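\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{secnumber}[theorem]{}
\numberwithin{equation}{theorem}

\def\ZZ{\mathbb{Z}}
\def\Zp{\mathbb{Z}_p}
\def\Cp{\mathbb{C}_p}
\def\Zb{\breve{\mathbb{Z}}_p}
\def\Fb{\overline{\mathbb{F}}_p}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\def\cR{\mathcal{R}}
\def\fg{\mathfrak{g}}
\def\ft{\mathfrak{t}}
\def\hU{\widehat{U}}
\def\hu{\widehat{\mathfrak{u}}}
\def\sF{\mathsf{F}}
\def\sG{\mathsf{G}}
\def\sn{\mathsf{n}}
\def\spec{\mathrm{sp}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Be}{Be}
\DeclareMathOperator{\rk}{rk}

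\title{The radius of overconvergence of Bessel $F$-isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xu and Zhu constructed a Frobenius structure $\varphi$ on the Frenkel--Gross connection of a split almost simple group $G$, convergent on some disc of radius $>1$. We compute its radius of convergence for simply connected $G$. If $p$ does not divide the Coxeter number $h$, the radius is exactly $p^{h(p-1)/p^2}$. If $p$ divides $h$, it is at least $p^{1/(pb)}$, where $b\in[\frac1{h+1},\frac1h]$ is the largest slope at infinity, and equality holds for all normalisations of the connection outside at most one congruence class. For $\SL_n$ and $\Sp_{2n}$ we also compute the radius in that class. The proof goes through a closed formula for $\varphi$ in terms of the $p$-adic Gamma function, valid for every $G$ and every $p$.
\end{abstract}

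\maketitle
\tableofcontents

\section{Introduction}

\subsection{Bessel equations and their Frobenius structures}

\begin{secnumber}\label{classical}
Let $p$ be a prime. Choose $\pi$ with $\pi^{p-1}=-p$, and put $\lambda=-\pi$ and $\delta=x\frac{d}{dx}$. The Bessel equation $\delta^nJ=\lambda^nxJ$ is equivalent to the system
\[
\delta\mathbf{J}=(N+\lambda^nxE_0)\mathbf{J},\qquad N=\sum_{i<n}E_{i,i+1},\quad E_0=E_{n,1},
\]
where the $E_{i,j}$ are the elementary matrices. Dwork \cite{Dw74} and Sperber \cite{Sp77} found an analytic isomorphism between this system and its pullback by $x\mapsto x^p$, whose traces are Kloosterman sums. It is built from Dwork's exponential $\exp(\pi(t-t^p))$, which has radius of convergence $p^{(p-1)/p^2}$.
\end{secnumber}

\begin{secnumber}\label{setting}
Let $G$ be a split, almost simple, simply connected group over $\ZZ$ with a pinning. (This is the group called $\check G$ in \cite{XZ}.) We write $\fg$ for its Lie algebra, $h$ for its Coxeter number, $N$ for the sum of the simple root vectors, and $E_0$ for a generator over $\ZZ$ of the lowest root space. Let $\rho$ be the half sum of the positive coroots, and put $\rho(p)=(2\rho)(\sqrt p)$ for a fixed $\sqrt p$.

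For $c\in\Zp^\times$ and $E=cE_0$, the element $N+\lambda^hxE$ defines the connection of Frenkel and Gross \cite{FG}. The main theorem of Xu and Zhu equips it with a Frobenius structure.\footnote{In \cite{XZ}, $E$ is attached to an integral lift of a generic affine character. It is a unit multiple of $E_0$, by \cite[4.3.4]{XZ} in the simply laced case and by \cite[5.1.3(i)]{XZ} in general, and rescaling the lift produces every unit. Numbers refer to the first arXiv version of \cite{XZ}.}
\end{secnumber}

\begin{theorem}[Xu--Zhu {\cite[1.2.4(i)]{XZ}}]\label{XZthm}
There is a unique $G$-valued power series $\varphi(x)$ with radius of convergence $>1$ which satisfies
\begin{equation}\label{Frobeq}
\delta(\varphi)\varphi^{-1}+\Ad_\varphi(N+\lambda^hxE)=p(N+\lambda^hx^pE)
\end{equation}
and has the same Frobenius traces as the Kloosterman sheaf of Heinloth, Ng\^o and Yun \cite{HNY}.
\end{theorem}

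The resulting overconvergent $F$-isocrystal is denoted by $\Be_G^\dagger$. The construction uses the geometric Langlands correspondence for arithmetic $\mathcal{D}$-modules, and it gives no number $>1$ that bounds the radius from below. The extension to $\theta$-connections and Airy connections by Xu and Yi \cite{XY} has the same qualitative form.

\subsection{The radius of convergence}

\begin{secnumber}
Let $R(c)$ be the radius of convergence of $\varphi$ in a faithful representation, and let $b$ be the largest $p$-adic slope of $\Be_G^\dagger$ at $\infty$ in that representation (see \ref{deff}). Neither depends on the representation.

Recall the torsion primes of $G$. There are none in types $A$ and $C$. They are $2$ in types $B_n$ ($n\ge3$), $D_n$ ($n\ge4$) and $G_2$; they are $2,3$ in types $F_4,E_6,E_7$; and they are $2,3,5$ in type $E_8$. All of them divide $h$. Our main result is the following.
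\end{secnumber}

\begin{theorem}[\ref{proofmain}]\label{main}
\textnormal{(i)} If $p\nmid h$, then for every $c$
\[
\log_pR(c)=\frac{h(p-1)}{p^2}.
\]

\textnormal{(ii)} If $p\mid h$, then for every $c$
\[
\log_pR(c)\ge\frac1{pb},
\]
and equality holds except possibly when $c^{p-1}$ lies in one residue class modulo $p^2$. Here $h\le 1/b\le h+1$, and $1/b=h$ if $p$ is not a torsion prime.

\textnormal{(iii)} Let $G=\SL_h$ or $\Sp_h$, with $N,E_0$ as in \ref{classical}, and suppose that $p^s$ exactly divides $h$, with $s\ge1$. The exceptional class in \textnormal{(ii)} is $c^{p-1}\equiv1+h\pmod{p^2}$ if $p>2$, and $c\equiv1\pmod 4$ if $p=2$. For $c$ in this class,
\[
\log_pR(c)=\frac{h}{p-1+p^{-s}}.
\]
\end{theorem}

\begin{rem}
(i) For every $G$ and $p$, the theorem gives the largest disc on which $\varphi$ converges for all $c$. Its radius equals $p^{h(p-1)/p^2}$ if and only if $p\nmid h$. For example, for $E_8$ and $p\ge7$ the radius is $p^{30(p-1)/p^2}$. For the classical Bessel equation of rank $2$ at $p=2$ it is $2^{4/3}$.

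(ii) Two points are left open. Outside types $A$ and $C$ we prove only a lower bound in the exceptional class. At torsion primes we do not compute the number $b$. It can differ from $1/h$: for $G_2$ and $p=2$ one has $b=1/7$ by \cite[Appendix A]{XZ}.
\end{rem}

\begin{secnumber}\label{defPsi}
The theorem rests on an explicit description of $\varphi$. Let $\Gamma_p$ be Morita's Gamma function, and let $L(y)=\sum_{k\text{ odd}}\ell_ky^k$ be the Taylor series of $\log\Gamma_p$ at $0$. Thus $\ell_1=\Gamma_p'(0)$ and $\ell_k=-\zeta_p(k)/k$ for $k\geq 3$. On the Cartan subalgebra $\ft$ we set, for odd $k$,
\[
\Psi_k(\chi)=\sum_{\alpha>0}\alpha(\chi)^k\,\alpha^\vee .
\]
This is the gradient of a Weyl invariant polynomial. By Chevalley's theorem it extends to a $G$-equivariant polynomial map $\Psi_k:\fg\to\fg$. The element $\Psi_k(N)$ commutes with $N$ and has height $k$, so it vanishes unless $k$ is an exponent of $G$. Finally, let $Z(x)$ be the $G$-valued power series determined by $Z(0)=1$ and $\delta Z=(N+\lambda^hxE_0)Z-ZN$.
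\end{secnumber}

\begin{theorem}[\ref{proofformula}]\label{formula}
For every $G$, $p$ and $c$,
\[
\varphi(x)=Z(cx^p)\,\exp\bigl((1-p)\log(c)N\bigr)\,\rho(p)\,\exp\Bigl(\sum_k\ell_k\Psi_k(N)\Bigr)\,Z(cx)^{-1}.
\]
\end{theorem}

As a by-product, our estimates also give the Frobenius slopes at every closed point (corollary \ref{slopes}).

\begin{secnumber}
For $\SL_n$, the constant term of $\varphi$ goes back to \cite{Dw74,Sp77}. The lower bound in \ref{main}(i) is then the one supplied by Dwork's exponential, and we claim no novelty for it. Kedlaya \cite{Ked21} and Beukers--Vlasenko \cite{BV} give Gamma function formulas for hypergeometric and Calabi--Yau equations.

The closest work is that of Bai, Pomerleano and Seidel \cite{BPS}. For odd $p$ they conjecture that the $p$-adic Gamma class defines an overconvergent Frobenius structure on the quantum connection of a Fano manifold. They prove this for toric varieties and Grassmannians, and they study the radius numerically. They also point out that the method of \cite{XZ} does not readily yield $\varphi(0)$. Theorem \ref{formula} is the analogue of their conjecture for root systems. For regular singular connections, Kedlaya and Tuitman \cite{KT} obtain effective bounds by changing the lift of Frobenius, a device that we also use.
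\end{secnumber}

\subsection{Strategy of the proof and organization}

\begin{secnumber}
We allow all lifts $x\mapsto ax^p$ of Frobenius. We find one, $a=a_0$, for which the Frobenius structure converges at least as far as in \ref{main}(ii) if $p\mid h$, and strictly further than in \ref{main}(i) if $p\nmid h$. Two lifts are related by parallel transport, whose radius we compute exactly by a convexity argument. This gives the lower and the upper bound together.

To treat the lift $a_0$, we deform the exponents at $0$ to a parameter $\chi\in\ft$. The formal solutions acquire poles along the affine root hyperplanes, and the Gamma factor cancels them. The maximum principle then allows us to take $\chi$ large, where the connection can be diagonalised over the integers.

Determining a Frobenius matrix from contiguity relations in the exponents is the principle of Boyarsky and Dwork \cite{Boy,Dw83}; see also \cite{Sm}. Our contiguity relations are a special case of the Weyl group action of Noumi and Yamada \cite{NY}. We also use the Frobenius antecedents of Christol and Dwork \cite{CD}.
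\end{secnumber}

\begin{secnumber}
Section \ref{secformal} defines the formal Frobenius structures and states the convergence theorem \ref{conv}. That theorem is proved for type $A$ in section \ref{secA}, and for types $D$ and $E$ in section \ref{secDE}; neither proof uses \cite{XZ}. In section \ref{secradius} we study parallel transport and deduce the results above.
\end{secnumber}

\begin{secnumber}
We work over $\Cp$, with ring of integers $\cO$ and valuation $v(p)=1$. We write $\Zb$ for the Witt vectors of $\Fb$, $\log$ for the $p$-adic logarithm, and $\log_p$ for the real logarithm to base $p$. Note that $\lambda^{p-1}=(-1)^pp$. The rising factorial $(\nu)_m$ is defined for all $m\in\ZZ$.

Let $T$ and $U$ be the maximal torus and the maximal unipotent subgroup given by the pinning, $W$ the Weyl group, and $\Lambda$ the coroot lattice. Valuations on $\ft$ are taken with respect to $\Lambda\otimes\cO$. The gauge action is $g*A=\delta(g)g^{-1}+\Ad_gA$.
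\end{secnumber}

\section{The formal Frobenius structure}\label{secformal}

\subsection{Review of the $p$-adic Gamma function}

\begin{secnumber}\label{gamma}
For every $p$ and $y\in p\Zp$, the number $\log\Gamma_p(y)$ is the Volkenborn integral of $(t+y)\log(t+y)-(t+y)$ over $t\in\Zp^\times$ (cf.\ \cite[VII.1]{Ro}). Expanding in $y$ gives $\log\Gamma_p(y)=L(y)$, where $\ell_1\in\Zp$ and
\[
\ell_k=-\frac{\beta_k}{k(k-1)},\qquad \beta_k=\int_{\Zp^\times}t^{1-k}\,dt\qquad(k\ge3\text{ odd}).
\]
Each $\beta_k$ is a limit of Bernoulli numbers. By the von Staudt--Clausen theorem, $\beta_k+\frac1p\in\Zp$ if $p-1\mid k-1$, and $\beta_k\in\Zp$ otherwise.

Put $j=v(k(k-1))$. Then $k\ge p^j$, so $\frac{k-1}{p-1}\ge j$, with equality only for $k=p$. Hence
\begin{equation}\label{ellk}
v(\ell_k)\ge-\frac{k-1}{p-1}\quad(k\ne p),\qquad v(\ell_p)=-2\quad(p>2).
\end{equation}
The functional equation of $\Gamma_p$ gives, for $m\in\ZZ$,
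\begin{equation}\label{funceq}
\frac{\Gamma_p(p\nu+pm)}{\Gamma_p(p\nu)}
=\frac{\lambda^{-pm}(p\nu)_{pm}}{\lambda^{-m}(\nu)_m}
=\frac{\lambda^{-pm}(1+p\nu)_{pm}}{\lambda^{-m}(1+\nu)_m}.
\end{equation}
\end{secnumber}

\subsection{Varying the lift of Frobenius}

\begin{secnumber}\label{defphia}
Put $A=N+\lambda^hxE_0$, so that $Z*N=A$. For $a\in\Cp$ with $v(a-1)>0$, write $a^N=\exp(\log(a)N)$ and set
\[
\varphi_a=Z(ax^p)\,a^N\rho(p)\exp\Bigl(\sum_k\ell_k\Psi_k(N)\Bigr)Z(x)^{-1},\qquad
\Theta_a=Z(ax)\,a^NZ(x)^{-1}.
\]
Then $\varphi_a*A=pA(ax^p)$, the series $\Theta_a$ is the parallel transport from $x$ to $ax$, and
\begin{equation}\label{change}
\varphi_{aa'}(x)=\Theta_{a'}(ax^p)\,\varphi_a(x).
\end{equation}
The right hand side of theorem \ref{formula} is $\varphi_a(cx)$ with $a=c^{1-p}$. It satisfies \eqref{Frobeq}.
\end{secnumber}

\begin{theorem}\label{conv}
The series $\varphi_{a_0}$ converges for $|x|^p<p^{h\sigma}$, where $a_0$ and $\sigma$ are as follows.
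\begin{itemize}
\item[(a)] If $p\nmid h$ and $p>2$: $a_0=\exp(\eta)$ with $\eta^p=h\ell_pp^{p+1}$, and $\sigma=1-p^{-2}$.
\item[(b)] If $p\nmid h$ and $p=2$: $a_0=\sqrt{-1}$ and $\sigma=1$.
\item[(c)] If $p\mid h$ is not a torsion prime: $a_0=1$ and $\sigma=1$.
\item[(d)] If $p$ is a torsion prime: $a_0=1$ for $p>2$, $a_0$ is a suitable element of $\{\pm1\}$ for $p=2$, and $\sigma=1+1/h$.
\end{itemize}
\end{theorem}

In cases (a) and (b) we have $v(a_0-1)=1-1/p$. In all cases we put $\omega_0=\frac p{p-1}-\sigma$.

\begin{secnumber}\label{folding}
A group of type $C_n$, $B_n$, $F_4$ or $G_2$ is the fixed subgroup of a pinned automorphism of a group $G'$ of type $A_{2n-1}$, $D_{n+1}$, $E_6$ or $D_4$ respectively. The two groups have the same $h$, $N$, $E_0$, $\rho$ and torsion primes. A coroot of $G$ is the sum of an orbit of coroots of $G'$, so the maps $\Psi_k$ are compatible as well. Hence $G$ and $G'$ have the same $\varphi_a$ and the same $b$. It therefore suffices to prove theorem \ref{conv} in types $A$, $D$ and $E$.
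\end{secnumber}

\begin{secnumber}
The Gamma factor attached to $a$ is the $T$-valued power series in $\chi\in\ft$
\[
\gamma(\chi)=\exp\Bigl(\log(a)\chi+\sum_k\ell_kp^k\Psi_k(\chi)\Bigr).
\]
It is $W$-equivariant, and $\gamma(-\chi)=\gamma(\chi)^{-1}$.
\end{secnumber}

\begin{lemma}\label{gammaodd}
Let $p>2$ and $a=a_0$, in case \textnormal{(a)} or \textnormal{(c)}. Then $\exp(\log(a)\nu+hL(p\nu))$ converges for $v(p\nu)>\omega_0$, and $\gamma(\chi)$ converges for $v(p\chi)>\omega_0$.
\end{lemma}

\begin{proof}
We have $\omega_0\ge\frac1{p-1}$. By \eqref{ellk}, the terms $\ell_k(p\nu)^k$ with $k\neq p$, and the term $p\ell_p(p\nu)^p$, have valuation $>\frac1{p-1}$. This proves the first assertion in case (c). In case (a) there remains the factor $\exp(X+X^p/p)$ with $X=\eta\nu$. This is Dwork's exponential. It converges for $v(X)>\frac1{p-1}-\frac{p-1}{p^2}$, that is, for $v(p\nu)>\omega_0$.

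By Schur's lemma and a trace computation, $\Psi_1=h\cdot\mathrm{id}$. So for $\chi=\sum\chi_i\alpha_i^\vee$ we have $\Psi_p(\chi)\equiv h\sum\chi_i^p\alpha_i^\vee$ modulo $p$, as polynomials over $\ZZ$. The same argument now applies to each coordinate of $\gamma$.
\end{proof}

\section{Groups of type $A$}\label{secA}

In this section $G=\SL_n$, and $N,E_0$ are as in \ref{classical}. We consider the locally analytic function $\sG(\nu)=a^{-\nu}\Gamma_p(p\nu)^{-n}$ on $\Zp$.

\subsection{Newton interpolation}

\begin{prop}\label{Newton}
Let $0<\omega\le1$. If $\sG$ extends analytically to the set of $\nu\in\Cp$ at distance $<p^{1-\omega}$ from $\Zp$, then $\varphi_a$ converges for $\log_p|x^p|<n(\frac p{p-1}-\omega)$. If $\omega<1$, the converse also holds.
\end{prop}

\begin{proof}
We work over $\Cp[\epsilon]/(\epsilon^n)$. Put
\[
J_\epsilon=\sum_{k\ge0}\frac{\lambda^{nk}x^{k+\epsilon}}{(1+\epsilon)_k^n},\qquad
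\mathbf J_\epsilon=(\delta^iJ_\epsilon)_{0\le i<n}=Z(x)x^\epsilon(1,\epsilon,\dots,\epsilon^{n-1})^t .
\]
The coefficients of the powers of $\epsilon$ in $\mathbf J_\epsilon$ form a fundamental system of solutions. We have $\Psi_k(X)=\sum_j(-1)^j\binom kj\operatorname{tr}(X^j)X^{k-j}$, so $\Psi_k(N)=nN^k$. Therefore
\begin{equation}\label{phiJ}
\varphi_a(x)\,\mathbf J_{p\epsilon}(x)=p^{(n-1)/2}\,\Gamma_p(p\epsilon)^n\,\mathbf J_\epsilon(ax^p).
\end{equation}
Set $\sG_j(\nu)=\lambda^{nj}(1+p\nu)_j^{-n}\sG(\nu)$ for $0\le j<p$. Sorting the terms of $J_{p\epsilon}$ by their index modulo $p$ and using \eqref{funceq}, we get
\[
J_{p\epsilon}(x)=\Gamma_p(p\epsilon)^n\sum_{j}x^j\,\bigl(\sG_j(\delta)J_\epsilon\bigr)(ax^p).
\]

Now expand $\sG_j$ in a Newton series with nodes $0,1,2,\dots$, each of multiplicity $n$:
\begin{equation}\label{Newtonseries}
\sG_j(\nu)=\sum_{m\ge0}\sum_{i<n}g_{jmi}\,(\nu-m)^i\bigl(\nu(\nu-1)\cdots(\nu-m+1)\bigr)^n .
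\end{equation}
At $\nu=k+\epsilon$ with $k\in\ZZ_{\ge0}$ the sum is finite and the identity holds. The polynomial with indices $(m,i)$, evaluated at $\delta$, sends $J_\epsilon$ to $\lambda^{nm}x^m\delta^iJ_\epsilon$. Comparing with \eqref{phiJ}, we see that the first row of $p^{(n-1)/2}\varphi_a^{-1}$ has the entries
\begin{equation}\label{firstrow}
\sum_{j,m}g_{jmi}\,\lambda^{nm}a^mx^{pm+j}\qquad(0\le i<n).
\end{equation}
The other rows follow by differentiation, and $\det\varphi_a=1$. So $\varphi_a$ has the same radius of convergence as this row.

Suppose that $\sG$ is analytic on the affinoid of points at distance $\le\varrho<p$ from $\Zp$. Then so is each $\sG_j$. For $m\in\ZZ$, the operator $F\mapsto(F(\nu)-F(m))/(\nu-m)$ has norm $\le\varrho^{-1}$ on this affinoid. Hence $|g_{jmi}|=O(\varrho^{-nm})$, which proves the first assertion.

Conversely, suppose that \eqref{firstrow} converges for $|x|^p\le(\varrho/|\lambda|)^n$ with $\varrho\ge1$. Then \eqref{Newtonseries} converges for $|\nu|\le\varrho$, and for $j=0$ it extends $\sG$.
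\end{proof}

\begin{secnumber}
\textit{Proof of theorem \ref{conv} in type $A$.} For $p>2$ we combine \ref{gammaodd} and \ref{Newton}.

Let $p=2$. By \eqref{ellk}, $\exp L(2\nu)$ converges for $|\nu|<1$ and is $\equiv1\pmod 4$ on $2\ZZ_2$. For $k\in\ZZ_{\ge0}$ we have $\Gamma_2(4k)\equiv(-1)^k\pmod4$, hence $\Gamma_2(4k)=(-1)^k\exp L(4k)$. Since $a_0^2=(-1)^n$, the function $\sG$ agrees with $\exp(-nL(2\nu))$ on $2\ZZ_2$. So $\sG$ extends to $|\nu|<1$, and by \eqref{funceq} also to $|\nu-1|<1$. We conclude by \ref{Newton} with $\omega=1$. \qed
\end{secnumber}

\subsection{The exceptional class}

\begin{prop}\label{exceptional}
Let $s=v(n)\ge1$ and $a\in\Zp$. Suppose that $a\equiv1-n\pmod{p^2}$ if $p>2$, and that $a\equiv1\pmod4$ if $p=2$. Then $\varphi_a$ has radius of convergence exactly $p^{n/(p-1+p^{-s})}$.
\end{prop}

\begin{proof}
Put $y=p\nu$ and $S(y)=\log(a)y/p+nL(y)$. Then $\sG=\exp(-S)$ on $\Zp$. (For $p=2$, both sides are $\equiv1$ modulo $4$ and have the same logarithm.) Let $k_0=1+(p-1)p^s$ and $\omega=\frac p{(p-1)k_0}<1$. By \ref{Newton}, we must show that the open disc of convergence of $\exp(\pm S)$ is exactly $v(y)>\omega$.

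Call a series negligible if its exponential converges on a disc of larger radius. Put $\omega_1=\frac1{(p-1)p^s}<\omega$. If $v(u)\ge s-j$ and $k\ge p^j$, then $v(u)+k\omega_1\ge\frac1{p-1}$. So any sum of such terms $uy^k$ is negligible. By \ref{gamma}, modulo negligible series,
\[
S\equiv\frac{\log a}p\,y-\frac np\sum_{k\in I}\frac{y^k}{k}+\frac np\sum_{k\in I}\frac{y^k}{k-1},
\]
where $I$ is the set of odd $k>1$ with $p-1\mid k-1$.

We claim that the sum of the first two terms is negligible. For $p>2$, the series $y+\sum_{k\in I}y^k/k$ is a $\Zp$-linear combination of the $\log(1-\zeta y)$ with $\zeta^{p-1}=1$. What is left is $(\log a+n)y/p$, whose coefficient is divisible by $p$. For $p=2$ all the coefficients are even if $s\ge2$; if $s=1$, the linear coefficient is even and $3\omega=2>1$. This proves the claim.

The $k$-th term of the last sum has valuation $>\frac1{p-1}$ if and only if
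\[
v(y)>\frac1k\Bigl(v(k-1)-s+\frac p{p-1}\Bigr).
\]
The right hand side tends to $0$. Comparing the values $k=1+(p-1)p^j$ shows that its maximum is $\omega$, attained only at $k=k_0$. So $S$ is the sum of a negligible series and one monomial, whose exponential converges exactly for $v(y)>\omega$.
\end{proof}

\section{Groups of type $D$ and $E$}\label{secDE}

In this section $G$ is of type $D_n$ ($n\ge4$) or $E_n$. Then $h$ is even, and $\alpha(\Lambda)=\ZZ$ for every root $\alpha$.

\subsection{Contiguity relations}

\begin{secnumber}
For a ring $\cR$, let $\hU(\cR)$ be the group of $g\in G(\cR[[x]])$ with $g(0)\in U(\cR)$, and let $\hu(\cR)$ be its Lie algebra. The latter is the product of the spaces $\fg_\alpha x^n$ whose \emph{degree} $\operatorname{ht}(\alpha)+hn$ is positive, where $\alpha$ is a root or $0$. For a unit $t$, let $[t]$ be the operation $g(x)\mapsto\Ad_{\rho(t)}g(t^hx)$. It multiplies degree $k$ by $t^k$ and is compatible with the gauge action. For $\hbar\in\cR$ we put $g*_\hbar B=\hbar\,\delta(g)g^{-1}+\Ad_gB$.
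\end{secnumber}

\begin{lemma}\label{normal}
Let $\chi\in\Lambda\otimes\cR$ and $B\in\hu(\cR)$. Let $\mathcal S$ be a set of pairs $(\alpha,n)$ of positive degree such that $\alpha(\chi)+n\hbar\in\cR^\times$. Then there is $g\in\hU(\cR)$ such that $g*_\hbar(-\chi+B)$ has no component indexed by $\mathcal S$.
\end{lemma}

\begin{proof}
Take a root group element with parameter $tx^n$, or $\alpha_i^\vee(1+tx^n)$ if $\alpha=0$. Its action changes the corresponding coordinate by $t(\alpha(\chi)+n\hbar)$, and changes no other coordinate of the same or lower degree. We conclude by induction on the degree.
\end{proof}

\begin{secnumber}
Put $e=N+xE_0$ and
\[
A_\chi=-\chi+\lambda e\qquad(\chi\in\ft),
\]
so that $A_0=\Ad_{\rho(\lambda)}A$. By \ref{normal} there is $Y_\chi\in\hU$ with $Y_\chi*(-\chi)=A_\chi$. Its coefficients are rational in $\chi$, with poles only along the hyperplanes $\alpha+n=0$, for roots $\alpha$ and $n\in\ZZ$. It is unique, as one sees from the lowest term of an element of $\hU$ fixing $-\chi$.

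Let $\alpha_0=1-\theta,\alpha_1,\dots,\alpha_{\rk G}$ be the simple affine roots, viewed as functions on $\ft$; here $\theta$ is the highest root. The corresponding reflections $s_i$ generate $W_{\rm aff}=\Lambda\rtimes W$. Write $e=\sum e_i$ with $e_0=xE_0$, and complete $e_i$ to an $\mathfrak{sl}_2$-triple $(e_i,\alpha_i^\vee,e_i^-)$, where $\alpha_0^\vee=-\theta^\vee$. Then $[e_i,e_j^-]=0$ for $i\ne j$.
\end{secnumber}

\begin{prop}\label{contig}
For $w\in W_{\rm aff}$ there are a $G$-valued polynomial $S_w(\chi)$ in $\chi$ and $x^{-1}$, and an element $\sn_w(\chi)$ of the normaliser of $T$, such that
\[
S_w(\chi)Y_\chi=Y_{w\chi}\,\sn_w(\chi),\qquad \sn_{ww'}(\chi)=\sn_w(w'\chi)\,\sn_{w'}(\chi).
\]
We have $\sn_{s_i}(\chi)=\alpha_i^\vee(\lambda/\alpha_i(\chi))\,\dot s_i$, where $\dot s_i$ is the standard lift of $s_i$. For $\mu\in\Lambda$,
\begin{equation}\label{nmu}
\sn_\mu(\chi)=\varepsilon_\mu\,\mu(x)^{-1}\prod_{\alpha>0}\alpha^\vee\Bigl(\lambda^{-\alpha(\mu)}\bigl(\alpha(\chi)\bigr)_{\alpha(\mu)}\Bigr),
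\end{equation}
where $\varepsilon:\Lambda\to T[2]$ is a homomorphism.
\end{prop}

\begin{proof}
Put $t=\lambda/\alpha_i(\chi)$ and $S_{s_i}(\chi)=\exp(-t^{-1}e_i^-)$. Put $\sn_{s_i}(\chi)=\exp(te_i)S_{s_i}(\chi)\exp(te_i)=\alpha_i^\vee(t)\dot s_i$. A computation in $\mathfrak{sl}_2$ gives
\[
S_{s_i}(\chi)*A_\chi=A_{s_i\chi},\qquad \sn_{s_i}(\chi)*(-\chi)=-s_i\chi .
\]
Looking at degree one, we have $Y_\chi=\exp(te_i)Y''$, where $Y''$ lies in the pro-unipotent radical of the $i$-th minimal parahoric subgroup. That radical is normalised by $\sn_{s_i}(\chi)$. So $S_{s_i}(\chi)Y_\chi\sn_{s_i}(\chi)^{-1}$ lies in $\hU$, and by uniqueness it equals $Y_{s_i\chi}$.

We define $S_w$ and $\sn_w$ by composing along a word for $w$. Suppose that the word represents $1$. Then $\sn_w$ is $T$-valued and independent of $x$, so $S_w=Y_\chi\sn_wY_\chi^{-1}$ lies in $T\hU$. But $S_w$ is a polynomial in $x^{-1}$ whose value at $\infty$ lies in the unipotent group opposite to $U$. Hence $S_w=1$ and $\sn_w=1$. So the definition does not depend on the word, and the cocycle relation follows.

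For a reduced word we obtain $\sn_w(\chi)=\dot w\prod_\beta\beta^\vee(\beta(\chi)/\lambda)$. Here $\beta$ runs over the positive affine roots made negative by $w$, $\beta^\vee$ is the coroot of the linear part of $\beta$, and $\dot w$ is defined over $\ZZ[x^{\pm1}]$. For $w=\mu$ we have $\dot w\in\mu(x)^{-1}T[2]$. The roots $\beta$ are then the $\alpha+n$ with $0\le n<\alpha(\mu)$ and the $-\alpha+n$ with $0<n\le-\alpha(\mu)$, for $\alpha>0$. This gives \eqref{nmu} with some $\varepsilon_\mu\in T[2]$. The cocycle relation shows that $\varepsilon$ is a homomorphism.
\end{proof}

\subsection{Cancellation of poles}

\begin{secnumber}\label{Psi3}
We need some explicit values of $\Psi_k$. In type $D_n$, in the standard coordinates,
\begin{equation}\label{PsiD}
\Psi_3(\chi)_i=2(n-4)\chi_i^3+6\chi_i\textstyle\sum_j\chi_j^2 .
\end{equation}
In type $E_n$, let $q$ be the invariant quadratic form with $q(\alpha^\vee)=1$. Every invariant of degree $4$, and for $E_8$ every invariant of degree $6$, is a multiple of a power of $q$. Exactly $2h-4$ positive roots take the value $\pm1$ on a given coroot. Evaluating $\sum_{\alpha>0}\alpha^{k+1}$ there, we find
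\begin{equation}\label{PsiE}
\Psi_3(\chi)=(h+6)\,q(\chi)\chi,\qquad \Psi_5(\chi)=60\,q(\chi)^2\chi\quad(\text{the latter for }E_8).
\end{equation}
Note that $6$ divides $h+6$.

Let $\cD=\Lambda\otimes\cO$ be the closed unit polydisc. Assume that $v(a-1)>\frac1{p-1}$ if $p>2$, and that $a=\pm1$ if $p=2$. For every root $\alpha$, the coefficients of $\alpha(\log\gamma(\chi))$ then have valuation $>\frac1{p-1}$ and tend to $0$. This follows from \ref{gamma}; for $p=2$ we also use that $\alpha\circ\Psi_1$ and $\alpha\circ\Psi_3$ are divisible by $2$. So the image of $\gamma$ in the adjoint torus $T_{\rm ad}$ is analytic on $\cD$.

We deform $\varphi_a$ by setting
\[
\sF_\chi=Y_\chi(ax^p)\,g_0(\chi)\,Y_{p\chi}(x)^{-1},\qquad g_0=\rho(p)\gamma^{-1}.
\]
The element $\sF_\chi\, g_0(\chi)^{-1}$ of $\hU$ involves only the image of $g_0$ in $T_{\rm ad}$. Its coefficients are meromorphic on $\cD$, with poles at most along the hyperplanes $\alpha+n=0$.
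\end{secnumber}

\begin{prop}\label{poles}
Suppose that $p>2$ and $v(a-1)>\frac1{p-1}$, or that $p=2$ and $a$ is a suitable element of $\{\pm1\}$. Then the coefficients of $\sF_\chi\,g_0(\chi)^{-1}$ have no poles on $\cD$, and $\sF_0=\Ad_{\rho(\lambda)}\varphi_a$.
\end{prop}

\begin{proof}
We first work at $\chi=0$. Write $Y_\chi=Z_\chi u_\chi$, where $u_\chi$ is the value of $Y_\chi$ at $x=0$. The recursion for $Z_\chi$ inverts only the operators $m-\ad(-\chi+\lambda N)$ with $m\ge1$, so $Z_\chi$ is regular at $\chi=0$. We have $\Ad_{u_\chi}(-\chi)=-\chi+\lambda N$, and therefore $u_{p\chi}=\rho(p)^{-1}u_\chi\rho(p)$. Extending $\gamma$ to $\fg$ by means of the $\Psi_k$, we get
\[
\sF_\chi=Z_\chi(ax^p)\,\gamma(-\chi+\lambda N)\,\rho(p)\,Z_{p\chi}(x)^{-1}.
\]
The polynomial $\Psi_k(-\chi+\lambda N)$ vanishes to order $>k-h$ at $\chi=0$. So $\sF_\chi$ is a power series in $\chi$, and its constant term is $\Ad_{\rho(\lambda)}\varphi_a$.

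For the rest we may work in the adjoint group, which has the same $\hU$ in characteristic $0$. For $w\in W_{\rm aff}$, define $w'\in W_{\rm aff}$ by $w'(p\chi)=p\,w(\chi)$. By \ref{contig}, the formula
\[
(w\cdot g)(w\chi)=\sn_w(\chi)(ax^p)\;g(\chi)\;\sn_{w'}(p\chi)^{-1}
\]
defines an action of $W_{\rm aff}$ on meromorphic maps $g:\cD\to T_{\rm ad}$. Suppose that $\mu\cdot g_0=g_0$ for all $\mu\in\Lambda$. Then
\[
\sF_{\chi+\mu}=S_\mu(\chi)(ax^p)\;\sF_\chi\;S_{p\mu}(p\chi)^{-1},
\]
so $\sF_\chi$ is regular at every point of $\Lambda$. Each hyperplane $\alpha+n=0$ meets $\cD$ in a polydisc containing a point of $\Lambda$. Hence there are no poles.

It remains to prove that $\mu\cdot g_0=g_0$. Put $\varepsilon'_\mu=(\mu\cdot g_0)g_0^{-1}$, which is analytic on $\cD$. By \eqref{nmu} and \eqref{funceq}, for $\chi\in\Lambda$,
\[
\varepsilon'_\mu(\chi+\mu)=\frac{\gamma(\chi+\mu)}{\gamma(\chi)}\cdot\varepsilon_\mu^{1-p}\,\mu(a)^{-1}\prod_{\alpha>0}\alpha^\vee\Bigl(\frac{\Gamma_p(p\alpha(\chi))}{\Gamma_p(p\alpha(\chi+\mu))}\Bigr).
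\]
If $p>2$ this equals $1$, because $\Gamma_p=\exp L$ on $p\Zp$ and $a=\exp\log a$. Since $\Lambda$ is Zariski dense in $\cD$, we are done.

Let $p=2$, and first take $a=1$. The displayed element lies in $T_{\rm ad}(\ZZ_2)$ and has logarithm $0$, so its square is $1$. Hence $\varepsilon'_\mu$ is a constant in $T_{\rm ad}[2]$. For $i\ge1$ we have $s_i\cdot g_0=g_0$, because $\gamma$ is $W$-equivariant and $s_i\rho=\rho-\alpha_i^\vee$. It follows that $\varepsilon':\Lambda\to T_{\rm ad}[2]$ is a $W$-equivariant homomorphism.

Given a root $\alpha$, choose $\mu$ with $\alpha(\mu)=-1$. Then $\varepsilon'_{\alpha^\vee}=s_\alpha(\varepsilon'_\mu)/\varepsilon'_\mu=\alpha^\vee(\pm1)$. All roots are conjugate, so there is a sign $a_0$ with $\varepsilon'_\mu=\mu(a_0)$ for all $\mu$. Replacing $a=1$ by $a=a_0$ leaves $\gamma$ unchanged and makes $\varepsilon'$ trivial.
\end{proof}

\subsection{The main estimate}

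We call $\xi\in\Lambda\otimes\Zb$ \emph{regular} if $\alpha(\xi)$ is a unit for every root $\alpha$. Regular elements exist, since no root vanishes on $\Lambda\otimes\Fb$.

\begin{prop}\label{estimate}
Let $a$ be as in \ref{poles} and let $\xi$ be regular. Let $\omega\in(0,1)$ be a rational number with $\omega\ge\frac1{p-1}$ or $h\omega\ge\frac p{p-1}$. Suppose that $\gamma(z\xi)$ converges on the disc $v(pz)\ge\omega$. Then
\[
\sF_0=u(x^p)\,\rho(p)\,g(x),\qquad u\in[\kappa]\hU(\cO),\quad g\in[\lambda]\hU(\cO),
\]
where $v(\kappa)=\frac p{p-1}-\omega$. In particular $\varphi_a$ converges for $|x|^p<|\kappa|^{-h}$.
\end{prop}

\begin{secnumber}\label{antecedent}
We first construct the factorisation. Put $y=pz$. Let $\cA$ be the ring of analytic functions on the circle $v(y)=\omega$, and $\cA^\circ$ its unit ball. On this circle $|y|<1<|z|$. On the disc $v(y)\ge\omega$, a pole of $\sF_{z\xi}$ would satisfy $\alpha(\xi)z\in\ZZ$ for some root $\alpha$, hence $|z|\le1$. By \ref{poles}, the coefficients of $\sF_{z\xi}$ are therefore analytic on this disc.

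Apply \ref{normal} over $\Zb[[y]]$, with $\hbar=1$, to the pairs $(\alpha,n)$ with $p\nmid n$. We get $g_1\in\hU(\Zb[[y]])$ and $B\in\hu(\Zb[[y]])$ with
\begin{equation}\label{g1}
g_1*(-y\xi+e)=-y\xi+B(x^p).
\end{equation}
Put $g=[\lambda]g_1$ and $A'=-z\xi+p^{-1}[p\lambda]B$. Since $h$ is even, $\lambda^{ph}=(p\lambda)^h$, and so $(\rho(p)g)*A_{y\xi}=pA'(x^p)$. Let $Y'\in\hU(\cA)$ be the unique element with $Y'*(-z\xi)=A'$. By uniqueness, $Y'(x^p)=\Ad_{\rho(p)}(gY_{y\xi})$. Hence
\[
\sF_{z\xi}=u(x^p)\rho(p)g,\qquad u=Y_{z\xi}(ax)\,\gamma(z\xi)^{-1}\,Y'(x)^{-1}.
\]
The coefficients of $u$ are analytic on the disc $v(y)\ge\omega$, because those of $\sF_{z\xi}$ and $g$ are.

Next we diagonalise. Apply \ref{normal} over $\Zb[[\hbar]]$ and over $\Zb[[\hbar,y]]$ to all pairs with $\alpha\ne0$. We get elements $H,H'$ of $\hU$ and $d_n,d_n'$ of $\ft$, over these respective rings, with
\begin{equation}\label{diag}
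\begin{aligned}
H*_\hbar(-\xi+e)&=-\xi+\sum_{n\ge1}d_nx^n,\\
H'*_\hbar(-\xi+y^{-1}[y]B)&=-\xi+\sum_{n\ge1}d'_nx^n .
\end{aligned}
\end{equation}
Substitute $\hbar=1/z$ and $y=pz$, so that all coefficients lie in $\cA^\circ$. Multiplying \eqref{diag} by $z$ and applying $[\lambda/z]$, we see that $[\lambda/z]H$ diagonalises $A_{z\xi}$ and $[\lambda/z]H'$ diagonalises $A'$. Therefore
\begin{equation}\label{factor}
[z/\lambda]u=H(ax)^{-1}\,\tau\,\gamma(z\xi)^{-1}H'(x),\qquad
\tau=\exp\Bigl(\sum_{n\ge1}\frac zn(a^nd_n-d_n')x^n\Bigr).
\end{equation}
The map $\gamma(z\xi)$ and its inverse are analytic on the disc and equal $1$ at $z=0$, so $\gamma(z\xi)\in T(\cA^\circ)$. The only factor that is not visibly integral is $\tau$. To control it for large $p$ we need a congruence.
\end{secnumber}

\begin{lemma}\label{pcurv}
If $p>h$, then $d_n'$ is congruent to a constant modulo $(p,\hbar,y^{p-1})$.
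\end{lemma}

\begin{proof}
We reduce modulo $(p,\hbar)$. Put $X=x^p/y^h$ and $m=-\xi+\sum d_n'X^n$. Since $\delta$ kills series in $x^p$, \eqref{g1} and \eqref{diag} show that $-y\xi+e$ is gauge equivalent to $ym$ over $\Fb((y))[[x]]$. So the $p$-curvature
\[
\psi=(\delta+y\xi-e)^p-(\delta+y\xi-e)
\]
is conjugate to $ym_1$, where $m_1=m-y^{p-1}m^{[p]}$.

As $p>h$, the invariants of $\fg$ restrict isomorphically to the $W$-invariants of $\ft$, and they have homogeneous generators of degree $\le h$. Let $P$ be such a generator. By the above, $P(\psi)$ is a series in $x^p$. On the other hand, $\psi$ has components of degrees $0,\dots,p$ only, and the top one $-e^{[p]}$ does not involve $y$. Since $x^p$ has degree $ph$, we get $P(\psi)=P(\psi)|_{x=0}+C_Px^p$ with $C_P\in\Fb$, and $C_P=0$ unless $\deg P=h$.

Thus $P(m_1)=P(m_1)|_{X=0}+C_PX$, and so $P(m)\equiv P(-\xi)+C_PX$ modulo $y^{p-1}$. The map $\ft\to\ft/W$ is \'etale at $-\xi$. These equations therefore determine $m$ modulo $y^{p-1}$, and their solution does not involve $y$.
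\end{proof}

\begin{secnumber}
\textit{Proof of proposition \ref{estimate}.} Write $\tau=\tau_-\tau_+$, where $\log\tau_+$ collects the terms $z^mx^n$ of $\log\tau$ with $m\ge hn$.

\emph{The factor $\tau_+$ is integral.} The series $zd_n$ involves only powers $z^m$ with $m\le1$, so it does not contribute to $\tau_+$. Since $\hbar=p/y$, we have
\[
\frac znd_n'=\frac1{pn}\sum_mC_{n,m}y^m,\qquad C_{n,m}\in\Lambda\otimes\Zb,
\]
and $C_{n,m}$ is congruent modulo $p$ to the coefficient of $\hbar^0y^{m-1}$ in $d_n'$. It suffices to prove that
\begin{equation}\label{ineq}
m\omega+v(C_{n,m})\ge\frac p{p-1}+v(n)\qquad(m\ge hn).
\end{equation}
If $h\omega\ge\frac p{p-1}$, this follows from $n-1\ge v(n)$. Otherwise $\omega\ge\frac1{p-1}$ and $h<p$, and there are three cases. If $m<p$, then $v(n)=0$, and $v(C_{n,m})\ge1$ by \ref{pcurv}. If $m\ge p$ and $v(n)=0$, then $m\omega\ge\frac p{p-1}$. If $v(n)\ge1$, then $m\ge2p^{v(n)}\ge p+(p-1)v(n)$. In each case \eqref{ineq} holds.

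\emph{The factor $\tau_-$ is integral.} Suppose by induction that it is integral modulo $x^n$, where $n\geq 1$. Let $\varpi$ be a fundamental weight, and let $t\in\cA$ be the coefficient of $x^n$ in $\varpi(\tau_-)$. By construction, $t$ involves only powers $z^m$ with $m<hn$.

Let $\Delta$ be the diagonal matrix coefficient of the highest weight vector in the Weyl module of highest weight $\varpi$. The constant terms of $H$ and $H'$ lie in $U$. So by \eqref{factor}, the coefficient of $x^n$ in
\[
\varpi(\gamma(z\xi))\cdot\Delta([z/\lambda]u)
\]
is congruent to $t$ modulo $\cA^\circ$. But $\Delta([z/\lambda]u)(x)=\Delta(u)(z^hx/\lambda^h)$, and $u$ and $\gamma$ are analytic on the disc. So this coefficient involves only powers $z^m$ with $m\ge hn$. The powers of $z$ are orthogonal in $\cA$, and hence $t\in\cA^\circ$.

Thus $[z/\lambda]u$ is integral on the circle. There $|\lambda/z|=|\kappa|$, so $[\kappa]^{-1}u$ is integral on the circle too. By the maximum principle it is integral at $z=0$, where it lies in $\hU$. \qed
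\end{secnumber}

\subsection{Choice of the line}

\begin{lemma}\label{line}
Let $p$ be a torsion prime and $\log a=0$. There is a regular $\xi$ such that $\gamma(z\xi)$ converges for $v(pz)>\frac1{p-1}-\frac1h$.
\end{lemma}

\begin{proof}
We first choose a regular $\xi$ with $v(\Psi_3(\xi))\ge1$ if $p=2$, and with $v(\Psi_p(\xi))\ge2$ if $p=3$ or $5$.

In type $E$ with $p=2$, any regular $\xi$ will do, by \eqref{PsiE}. In type $E$ with $p>2$, it suffices that $q(\xi)\equiv0\pmod p$. The form $q$ has rank $\ge5$ modulo $p$, so its zero locus is irreducible and lies in no hyperplane. It therefore contains regular points.

In type $D_n$ we have $p=2$, and $\Lambda\otimes\breve{\ZZ}_2$ consists of the integral vectors whose coordinate sum is divisible by $2$. By \eqref{PsiD}, the condition is that $n\sum\xi_i^3$ be divisible by $2$. For even $n$ this is automatic. For odd $n\ge5$ we let the $\xi_i$ be the $n$-th roots of unity.

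It is now enough to check, for all odd $k$, that
\[
v(\ell_k)+v(\Psi_k(\xi))+\frac{k-1}{p-1}\ge\frac kh .
\]
Here $h\ge6$, $12$, $30$ for $p=2$, $3$, $5$ respectively, and $\Psi_1(\xi)=h\xi$. By \ref{gamma}, for $k=1,3,5,7,9$ the left hand side is at least
\[
1,1,1,4,4\quad(p=2),\qquad 1,1,1,1,1\quad(p=3),\qquad 1,\tfrac12,1,\tfrac32,1\quad(p=5).
\]
For $k\ge11$ the bound $v(\ell_k)\ge-1-\lfloor\log_pk\rfloor$ suffices.
\end{proof}

\begin{secnumber}
\textit{Proof of theorem \ref{conv} in types $D$ and $E$.} Case (b) does not occur. In cases (a) and (c), $p$ is odd and $\omega_0\ge\frac1{p-1}$; we take any regular $\xi$ and use \ref{gammaodd}. In case (d) we take $a_0$ from \ref{poles} if $p=2$, and $\xi$ from \ref{line}; here $h\omega_0\ge\frac p{p-1}$ because $h\ge2p-1$. In every case $0<\omega_0<1$, and proposition \ref{estimate} applies to each rational $\omega\in(\omega_0,1)$. \qed
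\end{secnumber}

\section{The exact radius}\label{secradius}

In this section $G$ is again arbitrary.

\subsection{The generic radius of the Bessel connection}

\begin{secnumber}\label{deff}
Fix a faithful representation $V$. Let $M_r$ be the Banach space of $V$-valued power series convergent on $|x|\le p^r$, equipped with $\nabla=\delta-A$. Set
\[
f(r)=\max\Bigl(0,\ \limsup_m\frac1m\log_p\Bigl\|\binom\nabla m\Bigr\|_{M_r}\Bigr).
\]
Then $p^{-f(r)}$ is the intrinsic generic radius of convergence on $|x|=p^r$, and $f$ is convex \cite[Ch.~9, 11]{Ked10}. The powers of $\nabla$ and the operators $m!\binom\nabla m$ are integral combinations of each other. So the spectral norm of $\nabla$ on $M_r$ satisfies
\begin{equation}\label{visible}
\log_p|\nabla|_{\spec}=f(r)-\tfrac1{p-1}\qquad\text{whenever either side is positive}.
\end{equation}
Since there is an overconvergent Frobenius structure, $f(0)=0$. By \cite{CM}, we then have $f(r)=br$ for small $r\ge0$, and this defines the largest slope $b$.

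The series $\Sigma_a=\sum_m(a-1)^m\binom\nabla m$ converges on $M_r$ if $f(r)<v(a-1)$. In the basis given by $Z$ we have $\nabla=\delta-N$. Computing modulo powers of $x$, we find
\begin{equation}\label{Sigma}
(\Sigma_a\mathbf v)(x)=\Theta_a(x)^{-1}\mathbf v(ax).
\end{equation}
Hence $\Theta_a$ converges on $|x|\le p^r$ whenever $f(r)<v(a-1)$.
\end{secnumber}

\begin{secnumber}\label{proofformula}
\textit{Proof of theorem \ref{formula}.} By \ref{conv}, \eqref{change} and \ref{deff}, every $\varphi_a$ has radius $>1$. So for $a=c^{1-p}$, the series $\varphi_a(cx)$ is an overconvergent solution of \eqref{Frobeq}. Such a solution is unique up to the centre of $G$ \cite[5.1.1]{XZ}. The semisimple part of $\varphi(0)$ is conjugate to $\rho(p)$ \cite[4.4.5]{XZ}, and $\varphi_a(0)\in\rho(p)U$. If $\zeta$ is central and $\zeta\rho(p)=w(\rho(p))$ with $w\in W$, then taking valuations gives $w=1$, so $\zeta=1$. Hence $\varphi(x)=\varphi_a(cx)$. \qed
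\end{secnumber}

\begin{lemma}\label{flinear}
All slopes of $f$ are $\le1/h$, we have $b\ge1/(h+1)$, and $f(r)=br$ for $0\le r\le1/b$. If $p$ is not a torsion prime, then $b=1/h$.
\end{lemma}

\begin{proof}
By \ref{folding} we may assume that $G$ is simply laced. Let $r>\frac h{p-1}$ be rational, and put $x=t^hX$ with $|t|^h=p^r$. Conjugation by $\rho(\lambda t)$ turns $\nabla$ into $\delta-\lambda t(N+XE_0)$. By \eqref{visible}, $f(r)\le r/h$, with equality if $N+E_0$ is not nilpotent modulo $p$. Since $f$ is convex and $f(0)=0$, its slopes are $\le1/h$, and in the case of equality $f(r)=r/h$ for all $r\ge0$.

Suppose that $p$ is not a torsion prime. In type $A$ we have $(N+E_0)^h=\pm1$. In types $D$ and $E$ the prime $p$ is very good, so a graded Kostant slice through $N$ maps isomorphically onto $\ft/W$ \cite[\S3.2]{Ri}. This slice contains $N+E_0$, and $N$ is its only nilpotent point. In both cases $N+E_0$ is not nilpotent modulo $p$.

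In general, the slopes of the adjoint representation are $\le b$, and their sum is $\rk G$ by \cite[4.5.7(ii)]{XZ}. Since $\dim\fg=(h+1)\rk G$, we get $b\ge1/(h+1)$.

Finally, let $p$ be a torsion prime and $0<pr<h+1$. By \ref{conv}(d), the connection at radius $p^r$ is a Frobenius pullback of the connection at radius $p^{pr}$. Moreover $f(pr)<1+\frac1h<\frac p{p-1}$. By the theorem on Frobenius antecedents \cite[10.3.2, 10.4.2]{Ked10}, $f(pr)=pf(r)$. So $f$ is linear on $[0,h+1]$.
\end{proof}

\subsection{The radius of parallel transport}

\begin{prop}\label{transport}
Put $t=v(a-1)$. If $t>1$, the radius of convergence of $\Theta_a$ is $>p^{1/b}$. It is exactly $p^{t/b}$ in each of the following cases:
\begin{itemize}
\item[(i)] $p>2$ and $\frac1{p-1}<t\le1$;
\item[(ii)] $p=2$ and $a\in\zeta(1+4\ZZ_2)$, where $\zeta$ has order $2$ or $4$.
\end{itemize}
\end{prop}

\begin{proof}
The lower bounds follow from \ref{deff} and \ref{flinear}. Put $r_0=t/b$, and suppose that $\Theta_a$ has radius $>p^{r_0}$. Then \eqref{Sigma} defines a bounded operator $\Sigma$ on $M_r$, commuting with $\nabla$, for all $r$ near $r_0$. We will show that
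\begin{equation}\label{jump}
f(r)\ge t+pb\,(r-r_0)\qquad\text{for $r>r_0$ near $r_0$}.
\end{equation}
This contradicts \ref{flinear}, because $f(r_0)=t$ and $pb\ge\frac2{h+1}>\frac1h$.

(i) Let $g(r)=\log_p|\Sigma-1|_{\spec}$, computed on $M_r$. This function is convex, since the logarithm of the norm of each $(\Sigma-1)^m$ is convex in $r$. Recall that the spectral seminorm of a commutative Banach algebra is ultrametric and power-multiplicative.

For $r<r_0$ near $r_0$ we have $\Sigma=\exp(\log(a)\nabla)$, so \eqref{visible} gives $g(r)=b(r-r_0)-\frac1{p-1}$. By convexity, for $r>r_0$,
\[
g(r)\ge b(r-r_0)-\tfrac1{p-1}>-\tfrac1{p-1}.
\]
The binomial formula then gives $\log_p|\Sigma^p-1|_{\spec}=p\,g(r)$. On the other hand, $\Sigma^p=\exp(p\log(a)\nabla)$ for all $r$ near $r_0$, so $\log_p|\Sigma^p-1|_{\spec}=f(r)-t-\frac p{p-1}$. Comparing the two expressions gives \eqref{jump}.

(ii) By the case $t>1$ we may assume that $a=\zeta$. Let $2^m$ be its order, so that $t=2^{1-m}$. Then $\Sigma$ defines an action of $\mu_{2^m}$ on our differential module over an annulus around $|x|=2^{r_0}$. For $0\le j\le m$, the invariants of $\mu_{2^j}$ form a differential module $M^{(j)}$ in the variable $x^{2^j}$. Let $2^{-f_j(r)}$ be its intrinsic generic radius on the image of $|x|=2^r$. The functions $f_j$ are convex \cite[11.3.2]{Ked10}.

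Where $f(r)<2^{1-j}$, the group $\mu_{2^j}$ acts by the Taylor series of \ref{deff}. There $M^{(j)}$ is by construction the $j$-fold Frobenius antecedent, and $f_j=2^jf$ \cite[10.4.2]{Ked10}. This applies to $j=m-1$ for all $r$ near $r_0$, and to $j=m$ for $r<r_0$. By convexity, for $r>r_0$,
\[
f_m(r)\ge2+2^mb(r-r_0)>2 .
\]
Now $M^{(m-1)}$ is the pullback of $M^{(m)}$ by squaring. If $\nabla'$ is the logarithmic derivation on $M^{(m)}$, the one on $M^{(m-1)}$ is $2\nabla'\oplus(2\nabla'+1)$. By \eqref{visible}, applied to both modules, $f_{m-1}(r)=f_m(r)-1$. Thus $2^{m-1}f(r)\ge1+2^mb(r-r_0)$, which is \eqref{jump}.
\end{proof}

\begin{secnumber}\label{proofmain}
\textit{Proof of theorem \ref{main}.} By theorem \ref{formula}, $R(c)$ is the radius of $\varphi_a$ for $a=c^{1-p}\in1+p\Zp$. By \eqref{change},
\[
\varphi_a(x)=\Theta_{a/a_0}(a_0x^p)\,\varphi_{a_0}(x).
\]

(i) Here $b=1/h$ and $v(a/a_0-1)=1-1/p$. By \ref{transport}, the first factor has radius exactly $p^{h(p-1)/p^2}$. By \ref{conv}, the second factor and its inverse have a strictly larger radius.

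(ii) Here $v(a/a_0-1)\ge1$, and $h\sigma\ge1/b$ by \ref{flinear}. So both factors converge for $|x|^p<p^{1/b}$. Suppose that $\varphi_a$ and $\varphi_{a'}$ both have radius $>p^{1/(pb)}$, with $a,a'\in1+p\Zp$. By \eqref{change}, $\Theta_{a/a'}$ has radius $>p^{1/b}$. By \ref{transport}, $a\equiv a'\pmod{p^2}$. The assertions on $b$ are in \ref{flinear}.

(iii) This is \ref{exceptional}, together with \ref{folding} for $\Sp_h$. The radius found there exceeds $p^{h/p}$, so the class considered there is the exceptional one. \qed
\end{secnumber}

\subsection{Frobenius slopes}

The following was proved in \cite[1.2.4(ii)]{XZ} for classical groups and $G_2$, and at all but finitely many points for the other groups.

\begin{coro}\label{slopes}
The Frobenius slopes of $\Be_G^\dagger$ are given by $\rho$ at every closed point.
\end{coro}

\begin{proof}
By the result just quoted and \ref{folding}, we may assume that $G$ is of type $E$. The Frobenius conjugacy class at a point of degree $d$ does not depend on the lift of Frobenius, so we may compute it with $x\mapsto a_0x^p$. By \ref{estimate}, it contains a product $\Phi$ of $d$ elements $k\rho(p)k'$, where $k,k'\in G(\cO)$ reduce to $1$.

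On the Weyl module of highest weight $\varpi$, the operator $p^{d\varpi(\rho)}\Phi$ is integral and reduces to the projector onto the lowest weight line. So the least valuation of an eigenvalue of $\Phi$ is $-d\varpi(\rho)$. As this holds for every dominant $\varpi$, the Newton point of $\Phi$ is $d\rho$.
\end{proof}

\end{document}
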